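\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[An explicit endpoint counterexample]{An explicit counterexample
to endpoint estimates for lacunary maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou recently showed that on every $\R^d$ there is a compactly
supported, absolutely continuous probability measure with Fourier decay
of order $1/8$ whose lacunary maximal operator is unbounded from
$H^1(\R^d)$ to $L^{1,\infty}(\R^d)$. We give a short proof in which the
density is defined by a formula: it is built from equally spaced spikes
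and the map $t\mapsto\sqrt t$. The only tools are Fourier series and an
integration by parts. The measure has Fourier decay of every order below
$1/2$, and the endpoint estimate fails on a single atom.
\end{abstract}

\maketitle

\section{Introduction}

A finite positive Borel measure $\mu$ of compact support in $\R^d$ has
dyadic dilates $\mu_k$, $k\in\Z$, which are its images under the maps
$y\mapsto2^ky$. They define the \emph{lacunary maximal operator}
$$
 M_\mu f(x):=\sup_{k\in\Z}|f*\mu_k(x)|,
 \qquad f*\mu_k(x)=\int_{\R^d}f(x-2^ky)\,d\mu(y).
$$
This paper concerns the relation between the decay of
$\widehat\mu(\xi):=\int e^{-2\pi ix\cdot\xi}\,d\mu(x)$ and the endpoint
estimate
\begin{equation}\label{eq:endpoint}
 \|M_\mu f\|_{L^{1,\infty}(\R^d)}
 :=\sup_{\lambda>0}\lambda\,|\{M_\mu f>\lambda\}|
 \leq C_\mu\|f\|_{H^1(\R^d)}.
\end{equation}
By an \emph{atom} we mean a function of integral zero that vanishes
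outside some cube $Q$ and is bounded in modulus by $|Q|^{-1}$. Atoms
belong to both $H^1(\R^d)$ and $L^1(\R^d)$, and we need no other
information about the Hardy space.

We prove the following statement. With $\alpha=1/8$ it contains the main
theorem of Zhou \cite[Theorem~1.1]{Zhou}.

\begin{thm}\label{thm:main}
Let $d\geq1$. There is an absolutely continuous probability measure
$\mu$, supported in $[1,\sqrt2]^d$, with the following two properties.
First, for every $0<\alpha<1/2$,
\begin{equation}\label{eq:decay}
 |\widehat\mu(\xi)|\leq C_{d,\alpha}(1+|\xi|)^{-\alpha},
 \qquad\xi\in\R^d.
\end{equation}
Second, $M_\mu a\notin L^{1,\infty}(\R^d)$ for some atom $a$.
Consequently \eqref{eq:endpoint} fails, and so does the weak type
$(1,1)$ inequality for $M_\mu$.
\end{thm}

Fourier decay of any positive order makes $M_\mu$ bounded on
$L^p(\R^d)$ for $p>1$, by a theorem of Duoandikoetxea and Rubio de
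Francia \cite{DR}. Estimate \eqref{eq:endpoint} was proved by Christ
\cite{Christ} for surface measure on the sphere, by Oberlin
\cite{Oberlin} for measures with
$|\widehat\mu(\xi)|\leq C|\xi|^{-d/2}$, and by Seeger and Wright
\cite{SW} under matching covering and smoothing conditions. Whether
decay of any positive order is enough for weak type $(1,1)$, or at least
for \eqref{eq:endpoint}, is the content of Wright's Problems~14 and~15
in \cite{GOPSS}; the first question goes back to \cite{SW}.

We know of three earlier negative solutions. Zhou \cite{Zhou} places
thin bumps at random points and superposes a weighted sequence of such
measures. Cen, Hong and Wu \cite{CHW} use a Cantor--Moran measure whose
digits come from a random walk, and obtain decay of every order below
$1/2$. Fu, Wang and Zhu \cite{FWZ} reach every order below $d/2$ with
Moran measures. Their digit sets are selected by a deterministic rule,
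and are shown to exist by exponential moment estimates. The measures in
\cite{CHW,FWZ} are singular. Those two papers also compute the exact
weak type constants for finite sets of scales, which we do not consider.

\begin{rem}
By Oberlin's theorem, the range $\alpha<1/2$ in Theorem~\ref{thm:main}
cannot be enlarged when $d=1$. For $d\geq2$ we make no claim of
optimality.
\end{rem}

The reason for the failure of \eqref{eq:endpoint} is the same here as in
\cite{Zhou,CHW}: thin, separated bumps of equal mass look like point
masses at many dyadic scales, and each of these scales contributes its
own part of one level set. The use of a tensor power to treat all
dimensions together also appears in \cite{CHW}.

The proof is shorter for two reasons. First, the bumps need not be
chosen at random. We put them in arithmetic progression and then take
square roots, so that Fourier decay reduces to an elementary oscillatory
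integral. This replaces the concentration estimates of
\cite{Zhou,CHW,FWZ}. The principle that a nonlinear change of variable
creates Fourier decay is due, for Bernoulli convolutions, to Kaufman
\cite{Kaufman}. Second, different generations of bumps occupy
\emph{disjoint} intervals. Thus no weights are needed, there is no
interference between generations to control as in \cite{Zhou}, and there
is no infinite product to estimate as in \cite{CHW,FWZ}.

Section~\ref{sec:construction} defines a measure $\sigma$ on $\R$ and
estimates its Fourier transform. Section~\ref{sec:proof} shows that
$\mu=\sigma^{\otimes d}$ satisfies Theorem~\ref{thm:main}. None of the
results quoted above is used in the proof.

As for notation, $|E|$ and $\one_E$ are the Lebesgue measure and the
indicator function of $E$, and $Q(z,r):=z+[-r,r]^d$. The relation
$A\lesssim B$ means that $A\leq CB$ with an absolute constant $C$; in
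$A\lesssim_\alpha B$ the constant may depend on $\alpha$.

\section{Construction of the measure}\label{sec:construction}

\subsection{Choice of the spikes}

For $m\geq1$ put
$$
 I_m:=[1+2^{-m},\,1+2^{1-m}),\qquad H_m:=2^{m!},\qquad N_m:=H_m^m.
$$
The intervals $I_m$ partition $(1,2)$. Let $g_m$ be the $1$-periodic
function that equals $H_m$ on the interval of length $1/H_m$ centered at
$1/2$ and vanishes on the rest of $[0,1]$. Define the measure $\sigma$
by
\begin{equation}\label{eq:sigma}
 \int f\,d\sigma:=\int_1^2f(\sqrt t)\,K(t)\,dt,
 \qquad K(t):=\sum_{m=1}^\infty\one_{I_m}(t)\,g_m(N_mt).
\end{equation}

Since $2^m$ divides $N_m$, the interval $I_m$ is a union of $2^{-m}N_m$
\emph{cells} $[j/N_m,(j+1)/N_m)$ with $j\in\Z$. On each cell, $K$ is a
centered spike of width $1/(H_mN_m)$ whose integral is $1/N_m$, the
length of the cell. Hence $\int K=1$, and $\sigma$ is a probability
measure on $[1,\sqrt2]$ with density $2xK(x^2)$.

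Let $X_m$ be the set of square roots of the midpoints of the cells of
$I_m$. For $s,t\in[1,2]$ we have
$\frac13|s-t|\leq|\sqrt s-\sqrt t|\leq\frac12|s-t|$. So the
$2^{-m}N_m$ points of $X_m$ are at least $1/(3N_m)$ apart. Moreover, the
image of a cell under $t\mapsto\sqrt t$ extends at least $1/(6N_m)$ to
either side of the corresponding point $z\in X_m$, while all of its
$\sigma$-mass lies within $1/(H_mN_m)$ of $z$. Therefore
\begin{equation}\label{eq:mass}
 \sigma([z-r,z+r])=\frac1{N_m}
 \qquad\text{for }z\in X_m\text{ and }
 \frac1{H_mN_m}\leq r\leq\frac1{6N_m}.
\end{equation}

\subsection{Fourier decay}

The next lemma is an instance of van der Corput's estimates
\cite[Chapter~VIII, \S1.2]{Stein}. We include the standard proof.

\begin{lem}\label{lem:osc}
Let $I\subseteq[1,2]$ be an interval, let $\omega,\xi\in\R$, and suppose
that $R:=\max\{|\omega|,|\xi|\}\geq1$. Then
$$
 \left|\int_Ie^{2\pi i(\omega t-\xi\sqrt t)}\,dt\right|
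 \lesssim R^{-1/2}.
$$
\end{lem}

\begin{proof}
The phase $\phi(t):=\omega t-\xi\sqrt t$ has a monotone derivative, so
$J:=\{t\in I:|\phi'(t)|<R^{1/2}/2\}$ is an interval. If $R=|\omega|$,
then $|\phi'|\geq R/2$ and $J$ is empty. If $R=|\xi|$, then
$|\phi''|\geq R/12$ and $|J|\leq12R^{-1/2}$. The set $I\setminus J$
consists of at most two intervals, on each of which $1/\phi'$ is
monotone and at most $2R^{-1/2}$ in modulus. If $u<v$ are the endpoints
of one of them, then
$$
 2\pi\left|\int_u^ve^{2\pi i\phi}\,dt\right|
 =\left|\left[\frac{e^{2\pi i\phi}}{\phi'}\right]_u^v
   -\int_u^ve^{2\pi i\phi}\Bigl(\frac1{\phi'}\Bigr)'dt\right|
 \leq8R^{-1/2}.
$$
Adding the trivial bound $|J|$ for the integral over $J$ gives the
lemma.
\end{proof}

\begin{lem}\label{lem:decay}
If $0<\alpha<1/2$, then
$|\widehat\sigma(\xi)|\lesssim_\alpha(1+|\xi|)^{-\alpha}$ for all
$\xi\in\R$.
\end{lem}

\begin{proof}
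As $|\widehat\sigma|\leq1$, we may assume that $|\xi|\geq1$. The Fourier
coefficients of $g_m$ satisfy
$$
 \widehat g_m(0)=1,\qquad
 |\widehat g_m(n)|=\frac{H_m|\sin(\pi n/H_m)|}{\pi|n|}
 \leq\frac{H_m}{|n|}\quad(n\neq0).
$$
The Fourier series of $g_m$ converges in $L^2$ on bounded intervals, so
we may insert it in \eqref{eq:sigma} and integrate term by term over
$I_m$. The terms with $n=0$ add up to a single integral over $(1,2)$,
and we obtain
$$
 \widehat\sigma(\xi)=\int_1^2e^{-2\pi i\xi\sqrt t}\,dt
 +\sum_{m=1}^\infty\sum_{n\neq0}\widehat g_m(n)
   \int_{I_m}e^{2\pi i(nN_mt-\xi\sqrt t)}\,dt.
$$
Put $\beta:=1/2-\alpha>0$. Since
$\max\{|n|N_m,|\xi|\}^{-1/2}\leq(|n|N_m)^{-\beta}|\xi|^{-\alpha}$,
Lemma~\ref{lem:osc} gives
$$
 |\widehat\sigma(\xi)|\lesssim|\xi|^{-1/2}
 +|\xi|^{-\alpha}\sum_{m=1}^\infty H_mN_m^{-\beta}
   \sum_{n\neq0}|n|^{-1-\beta}
 \lesssim_\alpha|\xi|^{-\alpha}.
$$
The series in $m$ converges because
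$H_mN_m^{-\beta}=H_m^{1-m\beta}\leq2^{-m}$ once $m\geq2/\beta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $d\geq1$ and set
$$
 \mu:=\sigma^{\otimes d},\qquad
 f:=\one_{Q(0,2)}-2^{-d}\one_{Q(0,4)}.
$$

\subsection{The lower bound for $M_\mu f$}

\begin{prop}\label{prop:lower}
For every $m\geq3$ we have
$\|M_\mu f\|_{L^{1,\infty}(\R^d)}\geq\frac12\,2^{-md}(m!-4)$.
\end{prop}

\begin{proof}
Write $N=N_m$ and $H=H_m$. Consider the cubes
\begin{equation}\label{eq:cubes}
 Q(2^kz,1),\qquad z\in(X_m)^d,\quad k\in\Z,\quad 32N\leq2^k\leq HN.
\end{equation}
There are $(2^{-m}N)^d$ choices of $z$ and $m!-4$ choices of $k$. The
cubes are pairwise disjoint. Indeed, two centers with the same $k$
differ in some coordinate by at least $2^k/(3N)>2$, and two centers with
indices $k<k'$ differ in every coordinate by at least
$(2-\sqrt2)2^k>2$.

Let $x$ belong to one of the cubes $Q(2^kz,1)$, and put $r:=2^{-k}$.
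Then $rx\in Q(z,r)$, so
$$
 Q(z,r)\subseteq Q(rx,2r)\subseteq Q(rx,4r)\subseteq Q(z,5r).
$$
Both $r$ and $5r$ lie in the range allowed in \eqref{eq:mass}. Thus the
first and last cubes have $\mu$-measure $N^{-d}$, and hence so do the
middle two. It follows that
$$
 f*\mu_k(x)=\mu(Q(rx,2r))-2^{-d}\mu(Q(rx,4r))=(1-2^{-d})N^{-d}.
$$
So $M_\mu f>\frac14N^{-d}$ on all the cubes \eqref{eq:cubes}. Each of
them has volume $2^d\geq2$, whence
$$
 \|M_\mu f\|_{L^{1,\infty}(\R^d)}
 \geq\tfrac14N^{-d}\cdot2\cdot(2^{-m}N)^d(m!-4),
$$
which is the asserted bound.
\end{proof}

\subsection{Conclusion of the proof}

The measure $\mu$ is an absolutely continuous probability measure
supported in $[1,\sqrt2]^d$. By Lemma~\ref{lem:decay}, for
$0<\alpha<1/2$,
$$
 |\widehat\mu(\xi)|=\prod_{j=1}^d|\widehat\sigma(\xi_j)|
 \leq C_{d,\alpha}\prod_{j=1}^d(1+|\xi_j|)^{-\alpha}
 \leq C_{d,\alpha}(1+|\xi|)^{-\alpha},
$$
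which is \eqref{eq:decay}. The function $f$ has integral zero, vanishes
outside $Q(0,4)$ and satisfies $|f|\leq1$, so $a:=8^{-d}f$ is an atom.
Since $2^{-md}(m!-4)\to\infty$ as $m\to\infty$,
Proposition~\ref{prop:lower} shows that
$M_\mu a\notin L^{1,\infty}(\R^d)$. \qed

\end{document}
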